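\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\sat}{\operatorname{sat}^*}

\title{A short proof that $\cN$-saturated families\\ have at least $n+1$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivan and Wang proved that every induced-$\cN$-saturated family of subsets of $[n]$ has at least $(n+6)/4$ members. We give a short, self-contained proof of the stronger bound $n+1$. We show that such a family contains an edge of the hypercube in each of the $n$ directions.
\end{abstract}

\section{Introduction}

All sets are subsets of $[n]=\{1,\dots,n\}$, where $n\ge1$. A \emph{copy of $\cN$} consists of four distinct sets with
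\[
A\subsetneq B\supsetneq C\subsetneq D
\]
and no other inclusions between them. A family is \emph{$\cN$-free} if it contains no copy of $\cN$. It is \emph{$\cN$-saturated} if it is $\cN$-free and adding any further set creates a copy of $\cN$. The smallest size of an $\cN$-saturated family is denoted by $\sat(n,\cN)$.

\paragraph{Previous results.}
Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan~\cite{FKK} proved that $\log_2 n\le\sat(n,\cN)\le 2n$. The lower bound was raised to $\sqrt n$ by Ivan~\cite{I}, and to $\min\{2\sqrt n,\,n/2+1\}$ by Freschi, Piga, Sharifzadeh and Treglown~\cite{FPST}. Ivan and Wang~\cite{IW} then determined the order of growth by proving
\[
\sat(n,\cN)\ge\frac{n+6}{4}.
\]
To our knowledge, this is the best previous lower bound, and theirs is the only previous proof of a linear one.

\paragraph{What is new.}
We prove the following theorem.

\begin{theorem}\label{main}
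Let $\cF$ be an $\cN$-saturated family of subsets of $[n]$. For every $i\in[n]$ there is a set $S$ with $i\notin S$ such that both $S$ and $S\cup\{i\}$ belong to $\cF$. Consequently $|\cF|\ge n+1$.
\end{theorem}

Since $n+1>(n+6)/4$ for all $n\ge 1$, this implies the theorem of Ivan and Wang. It also confirms, for the poset $\cN$, the conjecture of Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os~\cite{KLMPP} that every induced saturation number is either bounded or at least $n+1$.

We take from~\cite{IW} the idea of counting pairs $S,S\cup\{i\}$. There, such pairs are found for at least $n/2-|\cF|+2$ values of $i$. The argument examines the positions that an added set can occupy in a copy of $\cN$, and uses a midpoint lemma and a simultaneous induction on six claims. We replace all of this by one induction with two cases (Lemma~\ref{extend}), which constructs the pair explicitly. The only other ingredient is the classical series--parallel decomposition of $\cN$-free posets, whose short proof we include.

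\section{The proof}

For families $\cA$ and $\cB$, write
\begin{itemize}
\item $\cA\le\cB$ if $A\subseteq B$ for all $A\in\cA$ and $B\in\cB$;
\item $\cA\parallel\cB$ if $A\not\subseteq B$ and $B\not\subseteq A$ for all $A\in\cA$ and $B\in\cB$.
\end{itemize}
The \emph{comparability graph} of a family joins two distinct members when one contains the other. By transitivity, the inclusions along an induced path alternate in direction. So the copies of $\cN$ are exactly the induced four-vertex paths in this graph.

The first lemma is classical; see~\cite{VTL}, or~\cite{S} for the graph version. The comparison of minimal and maximal members in its proof also appears in~\cite[Lemma~1]{IW}.

\begin{lemma}\label{split}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] If $\cA$ and $\cB$ are $\cN$-free, and $\cA\le\cB$ or $\cA\parallel\cB$, then $\cA\cup\cB$ is $\cN$-free.
\item[\textup{(b)}] Every $\cN$-free family $\cG$ with $|\cG|\ge2$ can be partitioned into nonempty families $\cA$ and $\cB$ with $\cA\le\cB$ or $\cA\parallel\cB$.
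\end{enumerate}
\end{lemma}

\begin{proof}
(a) A copy of $\cN$ in the union would meet both $\cA$ and $\cB\setminus\cA$. The four-vertex path and its complement are both connected, so there would be both a comparable pair and an incomparable pair between these two families. This contradicts the hypothesis.

(b) If the comparability graph is disconnected, let $\cA$ be a component and $\cB$ the rest. Suppose it is connected. Shortest paths are induced, so any two members are at distance at most~$2$. Hence every minimal member is strictly contained in every maximal member: they are distinct as no vertex is isolated, and a common neighbour must lie between them.

Let $\cB$ consist of the members that strictly contain every minimal member, and let $\cA=\cG\setminus\cB$. The maximal members lie in $\cB$ and the minimal ones in $\cA$, so both parts are nonempty. Suppose that $A\not\subseteq B$ for some $A\in\cA$ and $B\in\cB$. Then $A$ is not minimal, so it strictly contains a minimal member $M$. As $A\notin\cB$, there is also a minimal member $M'\not\subseteq A$. Now $M'\subsetneq B\supsetneq M\subsetneq A$ is a copy of $\cN$, a contradiction. Thus $\cA\le\cB$.
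\end{proof}

Fix $i\in[n]$. An \emph{$i$-pair} is a pair of sets $X\subsetneq Y$ with $i\in Y\setminus X$. It is an \emph{$i$-edge} if $Y\setminus X=\{i\}$. The \emph{hull} of a family $\cG$ consists of all sets $Z$ such that $G\subseteq Z\subseteq G'$ for some $G,G'\in\cG$.

\begin{lemma}\label{extend}
If an $\cN$-free family $\cG$ contains an $i$-pair, then its hull contains an $i$-edge $\{S,T\}$ such that $\cG\cup\{S,T\}$ is $\cN$-free. \textup{(}The sets $S$ and $T$ may already belong to $\cG$.\textup{)}
\end{lemma}

\begin{proof}
We use induction on $|\cG|$. Partition $\cG$ into $\cA$ and $\cB$ as in Lemma~\ref{split}(b).

\medskip\noindent
\emph{Case 1: one of the parts contains an $i$-pair.}
Say $\cA$ does; the argument for $\cB$ is the same. By induction, the hull of $\cA$ contains an $i$-edge $\{S,T\}$ such that $\cA'=\cA\cup\{S,T\}$ is $\cN$-free. Each of $S$ and $T$ lies between two members of $\cA$. So $\cA\le\cB$ implies $\cA'\le\cB$, and $\cA\parallel\cB$ implies $\cA'\parallel\cB$. By Lemma~\ref{split}(a), the family $\cA'\cup\cB=\cG\cup\{S,T\}$ is $\cN$-free.

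\medskip\noindent
\emph{Case 2: neither part contains an $i$-pair.}
(This includes the base case $|\cG|=2$.) Let $X\subsetneq Y$ be an $i$-pair in $\cG$. It meets both parts, so $\cA\le\cB$, with $X\in\cA$ and $Y\in\cB$. Since $\cA\le\cB$, either every member of $\cB$ contains $i$, or no member of $\cA$ does. Complementing all sets and swapping the two parts exchanges these alternatives, and it respects $\cN$-freeness, hulls, $i$-pairs and $i$-edges. So we may assume that every member of $\cB$ contains $i$. Put
\[
T=\bigcap_{B\in\cB}B,\qquad S=T\setminus\{i\}.
\]
This is an $i$-edge, and it lies in the hull of $\cG$ because $X\subseteq S\subsetneq T\subseteq Y$.

Let $\cA_0=\{A\in\cA:i\notin A\}$ and $\cA_1=\{A\in\cA:i\in A\}$. As $\cA$ contains no $i$-pair, we have $\cA_0\parallel\cA_1$. Moreover, $S$ is incomparable with each $A\in\cA_1$. Indeed, $A\not\subseteq S$ because $i\in A$, and $S\not\subseteq A$ because $S$ contains $X\in\cA_0$. Therefore
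\[
\cA_0\le\{S\},\qquad
(\cA_0\cup\{S\})\parallel\cA_1,\qquad
(\cA\cup\{S\})\le\{T\},\qquad
(\cA\cup\{S,T\})\le\cB.
\]
Applying Lemma~\ref{split}(a) to these four relations in turn shows that $\cG\cup\{S,T\}$ is $\cN$-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The sets $\emptyset$ and $[n]$ lie in no copy of $\cN$, so they belong to $\cF$. They form an $i$-pair for every $i\in[n]$. By Lemma~\ref{extend}, there is an $i$-edge $\{S,T\}$ such that $\cF\cup\{S,T\}$ is $\cN$-free. By saturation, $S,T\in\cF$, which is the first assertion.

The characteristic vectors of $T$ and $S$ differ by the $i$th standard basis vector. As $i$ was arbitrary, the characteristic vectors of the members of $\cF$ span $\mathbb R^n$. So $\cF$ has at least $n$ nonempty members. It also contains $\emptyset$, and hence $|\cF|\ge n+1$.
\end{proof}

\section{The upper bound}

For completeness, we verify the construction of~\cite{FKK}. Consider the $2n$ sets
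\[
\{1\},\ \{2\},\ [2],\ \{3\},\ [3],\ \dots,\ \{n\},\ [n],\ \emptyset .
\]
Adding them one at a time in this order, Lemma~\ref{split}(a) shows that they form an $\cN$-free family. Let $X$ be any other set, let $k=\max X$, and choose $j\in X\setminus\{k\}$. Since $X\ne[k]$, we have $[k-1]\not\subseteq X$, so $\{k\}\subsetneq X\supsetneq\{j\}\subsetneq[k-1]$ is a copy of $\cN$. The family is therefore saturated. With Theorem~\ref{main}, this gives
\[
n+1\le\sat(n,\cN)\le 2n\qquad\text{for all }n\ge1,
\]
and in particular $\sat(n,\cN)=\Theta(n)$. Ivan and Wang~\cite{IW} conjecture that the exact value is $2n$; we do not settle that conjecture.

\end{document}
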